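# A short proof of Jensen's inequality in finite subdiagonal algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nayak proved that $\tau(f(|\Phi(A)|))\le\tau(f(|A|))$ for every $A$ in a finite subdiagonal algebra and every increasing continuous $f$ with $f\circ\exp$ convex. We prove this from the axioms, using an orthogonal projection and a telescoping sum. The proof uses no factorization theorem, maximality theorem, determinant theory or singular value inequality. It also gives the equality case, without Nayak's assumption that $A$ is invertible.

## 1. Introduction

Let $\mathscr M$ be a von Neumann algebra with a faithful normal tracial state $\tau$. Let $\Phi$ be the $\tau$-preserving conditional expectation onto a von Neumann subalgebra $\mathscr N$. A *finite subdiagonal algebra* is an ultraweakly closed unital subalgebra $\mathfrak A\subseteq\mathscr M$ such that

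- $\mathfrak A\cap\mathfrak A^*=\mathscr N$;
- $\Phi(AB)=\Phi(A)\Phi(B)$ for $A,B\in\mathfrak A$;
- $\mathfrak A+\mathfrak A^*$ is ultraweakly dense in $\mathscr M$.

We write $|X|=(X^*X)^{1/2}$ and $\log^+t=\log\max(1,t)$. "Increasing" means nondecreasing.

**Theorem.** *Let $f:[0,\infty)\to\mathbb R$ be continuous and increasing, with $f\circ\exp$ convex on $\mathbb R$. Then for every $A\in\mathfrak A$,*
$$\tau\big(f(|\Phi(A)|)\big)\le\tau\big(f(|A|)\big).$$
*If $f\circ\exp$ is strictly convex, equality holds if and only if $\Phi(A)=A$.*

### Previous results

Arveson [1] asked whether $\Delta(\Phi(A))\le\Delta(A)$ for all $A\in\mathfrak A$, where $\Delta(X)=\exp\tau(\log|X|)$ is the Fuglede–Kadison determinant. Labuschagne [6] proved this by combining Arveson's factorization theorem with Newton's iteration for square roots. Bekjan and Xu [2, Theorem 2.1] adapted his method to $f(t)=t^p$, $0<p<1$. Nayak [7, Theorem 5.1] proved the Theorem, with the equality statement restricted to $A$ invertible in $\mathscr M$.

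Nayak's is the only earlier proof for general $f$ that I know. It uses:

1. Arveson's factorization theorem, together with Exel's maximality theorem [4];
2. generalized singular values, including a variational formula for their partial integrals and a Weyl-type inequality for products;
3. Newton's iteration, inside an induction over the exponents $2^{-n}$;
4. the Arveson–Labuschagne formula $\Delta(\Phi(A))=\Delta(A)$ for $A$ invertible in $\mathfrak A$;
5. the Hardy–Littlewood–Pólya majorization theorem and its equality case.

It then treats three cases: $A$ invertible in $\mathfrak A$, $A$ invertible in $\mathscr M$, and general $A$.

### What is new

To each weight $h\ge1$ in $\mathscr M$ we attach its least-squares prediction error $S(h)\in\mathscr N$. Using the minimizer for $h$ as a competitor for another weight $k$ gives
$$\tau\big(S(h)^{-1}S(k)\big)\le\tau(h^{-1}k).$$
Applied along $1,h^{1/n},h^{2/n},\dots,h$, this yields $\tau(\log S(h))\le\tau(\log h)$. The choice $h=\max(1,A^*A)$ then proves the Theorem for $f=\log^+$. Every other $f$ is a constant plus a positive superposition of dilates of $\log^+$.

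This argument replaces items 1–5 and treats all $A$ at once. It assumes no result about subdiagonal algebras. In particular, Labuschagne's theorem is a consequence of the proof (Section 5).

Several ingredients are classical, and I include their proofs. The construction of $S(h)$ is the projection argument of Helson and Lowdenslager [5]. That construction and the isometry in Lemma 2 also begin the usual proofs of Arveson's factorization; see [1], [2, §3] and [3, §3]. We do not need the rest of those proofs, which shows that the factor is invertible and that it and its inverse lie in $\mathfrak A$. Lemma 2(a) is a variant of the Schwarz argument at the end of Nayak's proof. Splitting an operator into $n$ equal powers occurs in [2, §3] for another purpose, and approximating the logarithm by small powers occurs in [6, 7]. Lemma 1 and the integral representation of convex functions are standard.

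## 2. Preliminaries

We use the spectral theorem and the basic properties of the spaces $L^p=L^p(\mathscr M,\tau)$, $p=1,2$, of operators affiliated with $\mathscr M$ [8]. Both are Banach $\mathscr M$-bimodules. The space $L^2$ is a Hilbert space, contained continuously in $L^1$, and products of two elements of $L^2$ lie in $L^1$. The pairing $\tau(xy)$ identifies $L^1$ with the predual of $\mathscr M$. The map $\Phi$ extends to a positive contraction on $L^1$, with
$$\tau(\Phi(x)y)=\tau(x\Phi(y))\qquad(x\in L^1,\ y\in\mathscr M).$$

Expanding the square gives the Schwarz inequality in the form
$$\Phi(|X|^2)-|\Phi(X)|^2=\Phi\big(|X-\Phi(X)|^2\big)\ge0\qquad(X\in\mathscr M).\tag{1}$$
Recall also that $\tau(xy)\ge0$ for positive $x,y\in\mathscr M$.

**Lemma 1.** *Let $x,y\in\mathscr M$.*

*(i) If $0\le x\le y$, then $\tau(\log^+x)\le\tau(\log^+y)$.*

*(ii) (Klein's inequality.) If $x,y\ge1$, then $\tau(\log y)-\tau(\log x)\le\tau(x^{-1}y)-1$.*

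*Proof.* Put $z=y-x$ and $x_t=x+tz$. Let $J$ be a compact interval containing the spectra of $x$ and $y$. For $g\in C^1(J)$,
$$\tau(g(y))-\tau(g(x))=\int_0^1\tau\big(g'(x_t)z\big)\,dt.$$
Indeed, this holds for polynomials by the trace property, and polynomials are dense in $C^1(J)$.

If $z\ge0$ and $g'\ge0$, the integrand is nonnegative. Since $\log^+$ is a uniform limit of increasing $C^1$ functions, (i) follows. For (ii), take $J\subset[1,\infty)$ and $g=\log$, and note that
$$\tau(x^{-1}z)-\tau(x_t^{-1}z)=t\,\tau\big(x^{-1}\cdot zx_t^{-1}z\big)\ge0.\qquad\square$$

## 3. The prediction error

**Lemma 2.** *To each $h\in\mathscr M$ with $h\ge1$ one can assign $S(h)\in\mathscr N$ with $1\le S(h)\le\Phi(h)$, so that:*

*(a) if $A\in\mathfrak A$ and $|A|^2\le h$, then $|\Phi(A)|^2\le S(h)$;*

*(b) $\tau\big(S(h)^{-1}S(k)\big)\le\tau(h^{-1}k)$ for all $h,k\ge1$ in $\mathscr M$.*

*Proof.* The set $\mathfrak A_0=\mathfrak A\cap\ker\Phi$ is a two-sided ideal of $\mathfrak A$. Its closure $H$ in $L^2$ is therefore invariant under left and right multiplication by $\mathfrak A$, and $\Phi$ vanishes on $H$.

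The norm $\tau(x^*hx)^{1/2}$ is an equivalent Hilbert norm on $L^2$. Let $c$ be the point of $1+H$ that minimizes it, and define
$$S(h)=c^*hc\in L^1.$$
Minimality means that
$$\tau(c^*hx)=0\qquad(x\in H).\tag{2}$$

*The operator $S(h)$ lies in $\mathscr N$.* If $a\in\mathfrak A_0$, then $ca\in H$, so $\tau(S(h)a)=0$ by (2). Taking adjoints gives $\tau(S(h)a^*)=0$. For $y\in\mathfrak A+\mathfrak A^*$ we have $y-\Phi(y)\in\mathfrak A_0+\mathfrak A_0^*$, and hence
$$\tau(S(h)y)=\tau(S(h)\Phi(y))=\tau(\Phi(S(h))y).$$
Ultraweak density gives $S(h)=\Phi(S(h))$.

For $x\in H$ and $y\in\mathscr M$, (2) also gives $\tau(\Phi(c^*hx)y)=\tau(c^*hx\Phi(y))=0$. Thus $\Phi(c^*hx)=0$. Writing any $b\in1+H$ as $c+x$ with $x\in H$, we obtain
$$\Phi(b^*hb)=S(h)+\Phi(x^*hx)\ge S(h).\tag{3}$$
With $b=1$ this gives $c^*c\le S(h)\le\Phi(h)$. So $c$ and $S(h)$ are bounded, that is, $c\in\mathscr M$ and $S(h)\in\mathscr N$.

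*Proof of (a).* Since $Ac\in A+H$, we have $\Phi(Ac)=\Phi(A)$. By (1),
$$|\Phi(A)|^2=|\Phi(Ac)|^2\le\Phi(c^*A^*Ac)\le\Phi(c^*hc)=S(h).$$
The case $A=1$ shows that $S(h)\ge1$.

*Proof of (b).* The operator $v=h^{1/2}c\,S(h)^{-1/2}$ satisfies $v^*v=1$. Hence $vv^*\le1$, which says that $c\,S(h)^{-1}c^*\le h^{-1}$. Inequality (3) for the weight $k$, with $b=c$, gives $S(k)\le\Phi(c^*kc)$. Since $S(h)^{-1}\in\mathscr N$,
$$\tau\big(S(h)^{-1}S(k)\big)\le\tau\big(S(h)^{-1}c^*kc\big)=\tau\big(c\,S(h)^{-1}c^*k\big)\le\tau(h^{-1}k).\qquad\square$$

## 4. Proof of the Theorem

**Step 1: the function $\log^+$.** Let $A\in\mathfrak A$, and define $h=\max(1,A^*A)$ by functional calculus. Fix $n\ge1$ and put $S_j=S(h^{j/n})$ for $0\le j\le n$. Then $S_0=1$ and $S_n=S(h)$. Lemmas 1(ii) and 2(b) give
$$\tau(\log S_j)-\tau(\log S_{j-1})\le\tau(S_{j-1}^{-1}S_j)-1\le\tau(h^{1/n})-1.$$
Summing over $j$ yields $\tau(\log S(h))\le\tau\big(n(h^{1/n}-1)\big)$. Since $n(h^{1/n}-1)\to\log h$ in norm,
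$$\tau(\log S(h))\le\tau(\log h).$$
By Lemma 2, $|\Phi(A)|^2\le S(h)$ and $1\le S(h)$. Lemma 1(i) therefore gives
$$2\tau(\log^+|\Phi(A)|)\le\tau(\log S(h))\le\tau(\log h)=2\tau(\log^+|A|).\tag{4}$$

**Step 2: general $f$.** By (4) applied to $e^{-s}A$, the continuous function
$$\delta(s)=\tau\big(\log^+(e^{-s}|A|)\big)-\tau\big(\log^+(e^{-s}|\Phi(A)|)\big)\qquad(s\in\mathbb R)$$
is nonnegative.

The function $g=f\circ\exp$ is convex and increasing, with finite limit $f(0)$ at $-\infty$. Its right derivative $g'_+$ is thus increasing, right-continuous, and tends to $0$ at $-\infty$. So $g'_+(u)=\nu_f((-\infty,u])$ for a positive measure $\nu_f$ on $\mathbb R$. Integrating over $u\le\log t$ gives
$$f(t)=f(0)+\int_{\mathbb R}\log^+(e^{-s}t)\,d\nu_f(s)$$
for $t>0$, and the formula is trivial for $t=0$.

Integrate this formula against the spectral distributions of $|A|$ and $|\Phi(A)|$ with respect to $\tau$. Both integrals are finite, so Tonelli's theorem gives
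$$\tau\big(f(|A|)\big)-\tau\big(f(|\Phi(A)|)\big)=\int_{\mathbb R}\delta(s)\,d\nu_f(s)\ge0.\tag{5}$$

**Step 3: equality.** If $f\circ\exp$ is strictly convex, then $\nu_f$ gives positive mass to every nonempty open interval. Equality in (5) then forces $\delta\equiv0$. Since $\delta$ does not depend on $f$, we may apply (5) to the function $t^2$. Together with (1), this gives
$$\tau\big(|A-\Phi(A)|^2\big)=\tau(|A|^2)-\tau\big(|\Phi(A)|^2\big)=0.$$
Hence $A=\Phi(A)$, because $\tau$ is faithful. The converse is immediate. $\blacksquare$

## 5. The determinant and majorization inequalities

The two main results on which Nayak's proof rests, Labuschagne's theorem and the majorization inequality [7, Theorem 4.4], follow from (4). Let $r\mapsto\mu_r(X)$ be the decreasing right-continuous function on $[0,1)$ whose distribution under Lebesgue measure is the spectral distribution of $|X|$. Set $\mu_1(X)=0$.

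**Corollary.** *For $A\in\mathfrak A$ and $0<t\le1$,*
$$\int_0^t\log\mu_r(\Phi(A))\,dr\le\int_0^t\log\mu_r(A)\,dr,$$
*where the value $-\infty$ is allowed. In particular, $\Delta(\Phi(A))\le\Delta(A)$, with equality if $A$ is invertible in $\mathfrak A$.*

*Proof.* For $\lambda>\mu_t(A)$, inequality (4) applied to $A/\lambda$ gives
$$
\begin{aligned}
\int_0^t\log\mu_r(\Phi(A))\,dr
&\le t\log\lambda+\tau\big(\log^+(|\Phi(A)|/\lambda)\big)\\
&\le t\log\lambda+\tau\big(\log^+(|A|/\lambda)\big)
=\int_0^t\log\max(\lambda,\mu_r(A))\,dr.
\end{aligned}
$$
Let $\lambda\downarrow\mu_t(A)$ and use monotone convergence. The case $t=1$ is the determinant inequality. If $A^{-1}\in\mathfrak A$, apply it also to $A^{-1}$, using $\Phi(A^{-1})=\Phi(A)^{-1}$ and $\Delta(X^{-1})=\Delta(X)^{-1}$. The last identity holds because $|X^{-1}|$ is unitarily equivalent in $\mathscr M$ to $|X|^{-1}$. $\square$
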